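\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{Heavy clique-tilings in weighted graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically the minimum weighted degree which forces a perfect tiling by heavy cliques in an $n$-vertex complete graph with edge weights in $[0,1]$. For every $r\ge 2$ and $t\in(0,1)$, we show that if $r$ divides $n$ and all weighted degrees are at least $(\frac1r+(1-\frac1r)t+o(1))n$, then the vertices can be partitioned into copies of $K_r$ each having average edge weight greater than $t$. This proves the weighted Hajnal--Szemer\'edi conjecture of Balogh, Kemkes, Lee and Young, which had been established in full only for $r\le 4$. We also show that the same threshold holds for weighted codegrees in $k$-uniform hypergraphs whenever $r\ge 2k-1$.
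\end{abstract}

\section{Introduction}

A \emph{weighted graph} $G$ is a complete graph in which each edge $e$ has a weight $w(e)\in[0,1]$. The \emph{degree} of a vertex is the total weight of the edges containing it, and $\delta(G)$ denotes the minimum degree. Given $t\in(0,1)$, a set of $r$ vertices is \emph{$t$-heavy} if the average weight of the edges inside it is greater than $t$. A \emph{$t$-heavy $K_r$-tiling} is a family of pairwise disjoint $t$-heavy $r$-sets, and it is \emph{perfect} if these sets cover $V(G)$. If $G$ has $n$ vertices, then a perfect tiling requires that $r$ divides $n$. It also requires that $G$ has no \emph{space barrier}, by which we mean a set of fewer than $n/r$ vertices meeting every $t$-heavy $r$-set.

In an unweighted graph whose order $n$ is divisible by $r$, minimum degree $(1-1/r)n$ forces a perfect $K_r$-tiling by the Hajnal--Szemer\'edi theorem~\cite{HS}. Balogh, Kemkes, Lee and Young~\cite{BKLY} asked for the corresponding threshold in weighted graphs, and gave the following example. Fix a set $W$ of $n/r-1$ vertices, give weight $1$ to the edges meeting $W$, and give weight $t$ to all other edges. Then $W$ is a space barrier, and the minimum degree is $(\frac1r+(1-\frac1r)t)n-1$. They conjectured that this example is asymptotically extremal.

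\begin{conjecture}[\cite{BKLY}]\label{conj}
For all $r\ge2$, $t\in(0,1)$ and $\omega>0$, and all sufficiently large $n$ divisible by $r$, every weighted graph $G$ on $n$ vertices with
\[
\delta(G)\ge\left(\frac1r+\left(1-\frac1r\right)t+\omega\right)n
\]
has a perfect $t$-heavy $K_r$-tiling.
\end{conjecture}

Balogh, Kemkes, Lee and Young verified this for $r=2$, and for each larger $r$ when $t$ is sufficiently small in terms of $r$. They also showed that minimum degree $(\frac{1+t}{2}+o(1))n$ is always enough. Balogh, Molla and Sharifzadeh~\cite{BMS} proved the case $r=3$, and more recently Sun, Wei and Yang~\cite{SWY} proved the case $r=4$, using a detailed analysis of the heavy triangles and edges inside a heavy $K_4$. To our knowledge the conjecture has remained open for every $r\ge5$. We prove it in full.

\begin{theorem}\label{graphs}
Conjecture~\ref{conj} holds for every $r\ge2$ and every $t\in(0,1)$.
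\end{theorem}

Our argument applies to hypergraphs with little extra work. A \emph{weighted $k$-graph} $G$ consists of a vertex set $V$ and a weight $w(e)\in[0,1]$ for every $k$-subset $e$ of $V$; we call these subsets \emph{edges}. We now write $\delta(G)$ for the minimum, over all $(k-1)$-sets $f\subseteq V$, of the total weight of the edges containing $f$. Heavy $r$-sets and heavy $K_r$-tilings are defined for $r\ge k$ exactly as before.

\begin{theorem}\label{main}
For all integers $r\ge k\ge2$ and all $\omega,\eps>0$ there exists $n_0$ with the following property. Let $t\in(0,1)$, and let $G$ be a weighted $k$-graph on $n\ge n_0$ vertices with $\delta(G)\ge(\frac1r+(1-\frac1r)t+\omega)n$. Then
\begin{enumerate}[label=(\alph*), noitemsep]
\item $G$ has a $t$-heavy $K_r$-tiling which leaves at most $\eps n$ vertices uncovered, and
\item if $r\ge 2k-1$ and $r$ divides $n$, then $G$ has a perfect $t$-heavy $K_r$-tiling.
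\end{enumerate}
\end{theorem}

Taking $k=2$ in~(b) gives Theorem~\ref{graphs} for all $r\ge3$. In the remaining case $r=2$, the edges of weight greater than $t$ form a graph of minimum degree at least $n/2$, which has a perfect matching. In Section~\ref{sec:examples} we check that the constant $\frac1r+(1-\frac1r)t$ is optimal for all $k$, $r$ and $t$, and that the conclusion of~(b) fails when $r=k\ge3$.

For unweighted graphs, the threshold for a perfect $F$-tiling depends on the colourings of $F$, as was determined by K\"uhn and Osthus~\cite{KO}. In the weighted setting only the order of $F$ matters.

\begin{corollary}\label{anyF}
Let $F$ be a graph with $r$ vertices and at least one edge. Under the hypotheses of Conjecture~\ref{conj}, $V(G)$ can be covered by vertex-disjoint copies of $F$, each of average edge weight greater than $t$. The degree condition is asymptotically optimal for every such $F$.
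\end{corollary}

\begin{proof}
Apply Theorem~\ref{graphs}. If we place $F$ on a $t$-heavy $r$-set by a uniformly random bijection, then its expected average edge weight exceeds $t$, so each set of the tiling carries a suitable copy of $F$. Conversely, in the example above every suitable copy of $F$ meets $W$.
\end{proof}

Our starting point is the linear programming argument which Balogh, McDowell, Molla and Mycroft~\cite[Section~2.4]{BMMM} used to find triangle-tilings in graphs of small independence number (see~\cite{AFHRRS,KM} for earlier uses of duality in matching problems). To obtain a fractional tiling, they order the vertices according to a dual vector and then use the degree condition to find one tile whose dual value is too small. Their tiles are directed edges, and the required edge can be chosen greedily. We follow the same scheme, but find the required heavy clique by a discrete maximum principle (Lemma~\ref{cheap}), which is the main new ingredient. A second new argument (Lemma~\ref{lattice}) excludes divisibility obstructions. In Section~\ref{sec:proof} we pass from these two statements to perfect tilings by established methods.

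\section{Notation and preliminary results}

From now on we fix integers $r\ge k\ge2$ and a real $t\in(0,1)$, and put
\[
\rho:=1-\frac1r \qquad\text{and}\qquad \tau:=\frac1r+\rho t=1-(1-t)\rho .
\]
A \emph{heavy set} is a $t$-heavy $r$-set, and a \emph{tiling} is a $t$-heavy $K_r$-tiling. A weighted $k$-graph $G$ on $n$ vertices is \emph{$\omega$-dense} if $\delta(G)\ge(\tau+\omega)n$. We denote the vertex set of $G$ by $V$, and the restriction of $G$ to $U\subseteq V$ by $G[U]$. For a $(k-1)$-set $f$ we put $\deg(f,U):=\sum_{v\in U\sm f}w(f\cup\{v\})$.

Let $[m]:=\{1,\dots,m\}$, and let $\1_S$ be the indicator vector of a set $S$, with $\1_v:=\1_{\{v\}}$. For a sequence $\bx$ and a set $I$ of indices, $\bx_I$ is the subsequence indexed by $I$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$ and $r$. None of our constants depends on $t$.

\subsection{Random samples}

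We need one concentration inequality.

\begin{theorem}[Hoeffding~\cite{Hoe}]\label{hoeffding}
If $Z$ is a sum of $N$ independent random variables with values in $[0,1]$, then $\mathbb P(Z\le\E Z-a)\le e^{-2a^2/N}$ for every $a>0$.
\end{theorem}

The degree condition is inherited by most samples of bounded size, in the following sense.

\begin{definition}
Let $G$ be an $\omega$-dense weighted $k$-graph and let $X\subseteq V$. A sequence $\bv\in V^m$, with set of entries $Q$, is \emph{$X$-typical} if its entries are distinct and lie outside $X$, and $\deg(f,Q)\ge(\tau+\omega/2)m$ for every $(k-1)$-set $f\subseteq Q\cup X$.
\end{definition}

\begin{lemma}\label{sample}
Suppose that $1/n\ll1/m\ll\omega$. Let $G$ be an $\omega$-dense weighted $k$-graph on $n$ vertices, and let $X\subseteq V$ have size at most $r$. Then a uniformly random $\bv\in V^m$ is $X$-typical with probability at least $1-1/m$.
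\end{lemma}

\begin{proof}
The probability that $\bv$ has a repeated entry or an entry in $X$ is at most $(m+r)^2/n$. There are at most $(m+r)^{k-1}$ ways to specify $f$ by naming elements of $X$ and positions of $\bv$. Fix one, condition on the entries in the named positions, and suppose that they do give a $(k-1)$-set $f$. Let each other entry $v$ contribute $w(f\cup\{v\})$, or $0$ if $v\in f$. These contributions are independent, there are at least $m-k$ of them, and each has mean at least $\tau+\omega$. Their sum therefore has mean at least $(\tau+3\omega/4)m$, and by Theorem~\ref{hoeffding} it is less than $(\tau+\omega/2)m$ with probability at most $e^{-\omega^2m/8}$. When the entries of $\bv$ are distinct, this sum is $\deg(f,Q)$. So the total failure probability is at most $(m+r)^2/n+(m+r)^{k-1}e^{-\omega^2m/8}\le1/m$.
\end{proof}

We will also use the following standard counting form of a theorem of Erd\H{o}s~\cite{Erd}.

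\begin{lemma}\label{blowup}
Let $\cF\subseteq V^m$ have size at least $\eta|V|^m$, and let $b_1,\dots,b_m$ be positive integers. Choose $v_{i,j}\in V$ for $i\in[m]$ and $j\in[b_i]$ uniformly and independently. Then with probability at least $\eta^{b_1\cdots b_m}$ we have $(v_{1,j_1},\dots,v_{m,j_m})\in\cF$ for all choices of $j_1\in[b_1],\dots,j_m\in[b_m]$.
\end{lemma}

\begin{proof}
Call this probability $\pi(b_1,\dots,b_m)$, and fix $i\in[m]$. Once all $v_{i',j}$ with $i'\ne i$ are chosen, the event says that $v_{i,1},\dots,v_{i,b_i}$ all lie in a certain subset of $V$. So Jensen's inequality gives $\pi(\dots,b_i,\dots)\ge\pi(\dots,1,\dots)^{b_i}$. Apply this for each $i$ in turn, and use $\pi(1,\dots,1)\ge\eta$.
\end{proof}

\subsection{Finding heavy sets by averaging}

It is often convenient to measure how far a weight falls short of $1$. Define the \emph{cost} of an edge $e$ to be
\[
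c(e):=\frac{1-w(e)}{1-t}\ge0 .
\]
A sequence in $V^k$ has the cost of the corresponding edge if its entries are distinct, and has cost $0$ otherwise. For $\bx\in V^r$, let $\bar c(\bx)$ be the average of $c(\bx_I)$ over all $I\in\binom{[r]}k$. Likewise, for an $r$-set $S$, let $\bar c(S)$ be the average cost of the edges inside $S$. Thus $S$ is heavy if and only if $\bar c(S)<1$. If $G$ is $\omega$-dense and has $n$ vertices, then
\begin{equation}\label{eq:cost}
\sum_{v\in V}c(x_1,\dots,x_{k-1},v)\le\frac{(1-\tau-\omega)n}{1-t}\le(\rho-\omega)n
\qquad\text{for all }x_1,\dots,x_{k-1}\in V .
\end{equation}

\begin{lemma}\label{average}
Suppose that $1/n\ll\omega$, and let $G$ be an $\omega$-dense weighted $k$-graph on $n$ vertices. Let $X_1,\dots,X_r$ be non-empty subsets of $V$ with $|X_i|\ge n/r$ for all $i\ge2$, and choose $\bx\in X_1\times\dots\times X_r$ uniformly at random.
\begin{enumerate}[label=(\alph*), noitemsep]
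\item If $I\in\binom{[r]}k$ and $i\in I$, then $\E\,c(\bx_I)\le(\rho-\omega)n/|X_i|$.
\item If $\E\,\bar c(\bx)\le1-\omega$, then for some outcome the entries of $\bx$ are distinct and form a heavy set.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), condition on all entries except $x_i$ and apply~\eqref{eq:cost}. For~(b), Markov's inequality gives $\mathbb P(\bar c(\bx)\ge1)\le1-\omega$, while the probability of a repeated entry is at most $\binom r2\cdot r/n<\omega$.
\end{proof}

\begin{corollary}\label{cover}
Suppose that $1/n\ll\omega$, and let $G$ be an $\omega$-dense weighted $k$-graph on $n$ vertices. If $x\in V$, and $A\subseteq V$ has size at least $\rho n$, then there is a heavy set $S$ with $x\in S$ and $S\sm\{x\}\subseteq A$.
\end{corollary}

\begin{proof}
Take $X_1=\{x\}$ and $X_2=\dots=X_r=A$ in Lemma~\ref{average}. Since $k\ge2$, part~(a) gives $\E\,\bar c(\bx)\le(\rho-\omega)/\rho\le1-\omega$, so part~(b) applies.
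\end{proof}

\subsection{Fractional tilings}

A \emph{fractional tiling} $\phi$ of $G$ assigns a real number $\phi(S)\ge0$ to each heavy set $S$ in such a way that $\sum_{S\ni v}\phi(S)\le1$ for every $v\in V$. Its \emph{size} is $|\phi|:=\sum_S\phi(S)$. A \emph{fractional cover} is a function $y\colon V\to[0,\infty)$ with $\sum_{v\in S}y(v)\ge1$ for every heavy set $S$. We use Farkas' lemma in the equivalent form of linear programming duality.

\begin{theorem}[Duality]\label{duality}
The largest size of a fractional tiling of $G$ equals the minimum of $\sum_{v\in V}y(v)$ over all fractional covers $y$.
\end{theorem}

The next statement is Kahn's version of the Frankl--R\"odl--Pippenger theorem, applied to the $r$-uniform hypergraph of heavy sets.

\begin{theorem}[Kahn~\cite{Kahn}]\label{kahn}
Suppose that $\alpha\ll\eps$. If $\phi$ is a fractional tiling of $G$ such that $\sum_{S\supseteq\{u,v\}}\phi(S)\le\alpha$ for all distinct $u,v\in V$, then $G$ has a tiling consisting of at least $(1-\eps)|\phi|$ sets.
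\end{theorem}

\section{Space and divisibility}

In this section we solve two relaxations of the tiling problem. We first allow heavy sets to be used with non-negative real coefficients, and then with arbitrary integer coefficients.

\subsection{Large fractional tilings}

Think of a fractional cover as a list of prices for the vertices. By Theorem~\ref{duality}, our task is to find a heavy set whose price is not much more than $r$ times the average price. The degree condition says, roughly, that every $(k-1)$-set has average weight greater than $t$ into the set $U$ of the $\rho n$ cheapest vertices. Each of the other $n/r$ vertices is at least as expensive as any vertex of $U$. So it suffices to find a heavy subset of $U$ in which some $r-1$ vertices have mean price at most that of $U$. The following lemma does this when repeated vertices are allowed.

\begin{lemma}\label{cheap}
Let $\Omega$ be a finite non-empty set, and let $h\colon\Omega^k\to\mathbb R$ be a symmetric function such that
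\begin{equation}\label{eq:positive}
\sum_{v\in\Omega}h(x_1,\dots,x_{k-1},v)>0\qquad\text{for all }x_1,\dots,x_{k-1}\in\Omega .
\end{equation}
For $\bx\in\Omega^r$ put $H(\bx):=\sum_{I\in\binom{[r]}k}h(\bx_I)$. Let $z\colon\Omega\to\mathbb R$ have mean $\bar z$ and maximum $z^*$. Then there exists $\bx\in\Omega^r$ with
\[
H(\bx)>0\qquad\text{and}\qquad\sum_{i=1}^rz(x_i)\le(r-1)\bar z+z^* .
\]
\end{lemma}

The proof uses the classical device of comparing a function with an eigenfunction on a domain where the latter is positive. Here the operator resamples one coordinate, and the eigenfunction is the second elementary symmetric polynomial. The domain is its G\aa rding cone~\cite{Gar}; we verify directly the two properties of this cone that we need.

\begin{proof}
Call $\bx\in\Omega^r$ \emph{cheap} if $\sum_iz(x_i)\le(r-1)\bar z+z^*$, and assume for a contradiction that $H(\bx)\le0$ for every cheap $\bx$. By~\eqref{eq:positive}, the mean of $H$ over $\Omega^r$ is positive. So not every sequence is cheap, and therefore $z$ is not constant. Put $g:=\bar z-z$. Then $g$ has mean zero, and $g(v_0)>0$ for some $v_0\in\Omega$. Define
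\[
s(\bx):=\sum_{i=1}^rg(x_i)\qquad\text{and}\qquad\Phi(\bx):=\sum_{1\le i<j\le r}g(x_i)g(x_j).
\]

Write $\bx^{i\to v}$ for the sequence obtained from $\bx$ by changing its $i$th entry to $v$. For any function $\Psi\colon\Omega^r\to\mathbb R$, let
\[
(P\Psi)(\bx):=\sum_{i=1}^r\frac1{|\Omega|}\sum_{v\in\Omega}\Psi(\bx^{i\to v}).
\]
A term $h(\bx_I)$ of $H$ is unaffected by changing any of the $r-k$ entries outside $I$, and by~\eqref{eq:positive} it has positive mean when an entry in $I$ is resampled. Similarly, a term $g(x_i)g(x_j)$ of $\Phi$ is unaffected by $r-2$ of the entries, and has mean zero when either of the other two is resampled. Hence, at every point of $\Omega^r$,
\begin{equation}\label{eq:eigen}
PH>(r-k)H\qquad\text{and}\qquad P\Phi=(r-2)\Phi .
\end{equation}

Let $\cC$ be the set of all $\bx\in\Omega^r$ with $s(\bx)>0$ and $\Phi(\bx)>0$. It is non-empty, since it contains $(v_0,\dots,v_0)$. We claim that if $\bx\in\cC$ and $\bx'=\bx^{i\to v}$ for some $i\in[r]$ and $v\in\Omega$, then
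\begin{enumerate}[label=(\roman*), noitemsep]
\item $\bx'$ is cheap, and
\item either $\bx'\in\cC$ or $\Phi(\bx')\le0$.
\end{enumerate}
Indeed, the identity $s(\bx)^2=\sum_jg(x_j)^2+2\Phi(\bx)$ shows that $s(\bx)>|g(x_i)|$, and so
\begin{equation}\label{eq:rest}
\sum_{j\ne i}g(x_j)>0 .
\end{equation}
This says that $\sum_{j\ne i}z(x_j)<(r-1)\bar z$, and~(i) follows as $z(v)\le z^*$. For~(ii), suppose that $\Phi(\bx')>0$. The same identity, applied to $\bx'$, gives $|s(\bx')|>|g(v)|$. On the other hand,~\eqref{eq:rest} gives $s(\bx')>g(v)\ge-|g(v)|$. So $s(\bx')>0$, and $\bx'\in\cC$ as claimed.

Taking $v=x_i$ in~(i) shows that every member of $\cC$ is cheap. Thus
\[
\theta:=\min_{\bx\in\cC}\frac{-H(\bx)}{\Phi(\bx)}\ge0 .
\]
Fix $\bx\in\cC$ attaining this minimum, and put $\Psi:=H+\theta\Phi$. Then $\Psi(\bx')\le0$ for every $\bx'=\bx^{i\to v}$. If $\bx'\in\cC$, this follows from the definition of $\theta$; otherwise $H(\bx')\le0$ by~(i) and $\Phi(\bx')\le0$ by~(ii). Using~\eqref{eq:eigen} and $H(\bx)=-\theta\Phi(\bx)$, we obtain
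\[
0\ge(P\Psi)(\bx)>(r-k)H(\bx)+(r-2)\theta\Phi(\bx)=(k-2)\theta\Phi(\bx)\ge0,
\]
which is absurd.
\end{proof}

To avoid repeated vertices, we apply Lemma~\ref{cheap} to blocks of $r$ vertices which are consecutive in order of price.

\begin{lemma}\label{fractional}
Suppose that $1/n\ll\omega$. Every $\omega$-dense weighted $k$-graph $G$ on $n$ vertices has a fractional tiling of size at least $n/r-r-1$.
\end{lemma}

\begin{proof}
Let $y$ be a fractional cover, and put $a:=\lfloor(n-r)/r^2\rfloor$. Since $ra\ge n/r-r-1$, by Theorem~\ref{duality} it is enough to show that $\sum_vy(v)\ge ra$.

List the vertices in non-decreasing order of $y$, and split the first $r(ra+1)\le n$ of them into consecutive blocks $B_1,\dots,B_{ra+1}$ of size $r$. Let $z(i)$ be the largest value of $y$ on $B_i$. Put $\Omega:=[(r-1)a]$ and $U:=\bigcup_{i\in\Omega}B_i$, and let $\bar z$ and $z^*$ be the mean and maximum of $z$ on $\Omega$. We have $|U|=\rho r^2a\ge\rho n-r^2-r$, so every $(k-1)$-set $f$ satisfies
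\begin{equation}\label{eq:intoU}
\deg(f,U)-t|U|\ge(\tau+\omega)n-(n-|U|)-t|U|=\omega n-(1-t)(\rho n-|U|)>0 .
\end{equation}

For $j\le r$, a \emph{lift} of $\bi=(i_1,\dots,i_j)\in\Omega^j$ is a sequence of distinct vertices in $B_{i_1}\times\dots\times B_{i_j}$. A uniformly random lift can be generated by choosing its entries one at a time, in any order, each uniformly among the unused vertices of its block. In particular, restricting a uniformly random lift of $\bi$ to a set $I$ of positions gives a uniformly random lift of $\bi_I$.

For $\bi\in\Omega^k$, let $h(\bi):=\E\,w(e)-t$, where $e$ is the edge formed by a uniformly random lift of $\bi$. This function is symmetric. If $\bi\in\Omega^{k-1}$, and $f$ is the set of entries of a uniformly random lift of $\bi$, then~\eqref{eq:intoU} gives
\[
\sum_{j\in\Omega}h(\bi,j)=\E\sum_{j\in\Omega}\frac{\deg(f,B_j)}{|B_j\sm f|}-t|\Omega|\ge\frac{\E\deg(f,U)-t|U|}{r}>0 .
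\]
So Lemma~\ref{cheap} provides $\bi\in\Omega^r$ with $H(\bi)>0$ and $\sum_jz(i_j)\le(r-1)\bar z+z^*$. The expected total weight of the edges inside a uniformly random lift of $\bi$ is $H(\bi)+t\binom rk$, so some lift forms a heavy set $S$. Consequently
\[
1\le\sum_{v\in S}y(v)\le(r-1)\bar z+z^* .
\]
Finally, for each $i\in[ra]$, every $v\in B_{i+1}$ has $y(v)\ge z(i)$. Also $z(i)\ge z^*$ for each of the $a$ indices $i\in[ra]\sm\Omega$. As $y$ is non-negative, we conclude that
\[
\sum_{v\in V}y(v)\ge r\sum_{i=1}^{ra}z(i)\ge r\big((r-1)a\bar z+az^*\big)\ge ra. \qedhere
\]
\end{proof}

\subsection{The lattice of heavy sets}

Let $\Lambda(G)$ be the subgroup of $\mathbb Z^V$ generated by the vectors $\1_S$, where $S$ ranges over the heavy sets of $G$. The use of such lattices to describe divisibility obstructions to matchings is due to Keevash and Mycroft~\cite{KM}; see also Han~\cite{Han}. We show that $\Lambda(G)$ is as large as it can be.

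\begin{lemma}\label{lattice}
Suppose that $r\ge2k-1$ and $1/n\ll\omega$, and let $G$ be an $\omega$-dense weighted $k$-graph on $n$ vertices. Then $\Lambda(G)$ contains every vector in $\mathbb Z^V$ whose coordinate sum is divisible by $r$.
\end{lemma}

\begin{proof}
Call vertices $u$ and $v$ \emph{equivalent} if $\1_u-\1_v\in\Lambda(G)$. This is an equivalence relation. Let $d(u)$ be the proportion of vertices of $G$ which are not equivalent to $u$. We first show that
\begin{equation}\label{eq:classes}
\sum_{u\in S}d(u)<k\rho\qquad\text{for every heavy set }S.
\end{equation}
The left-hand side depends only on how many vertices $S$ has in each equivalence class. So we may assume that $S$ minimises $\bar c$ among all $r$-sets with these intersection sizes. Put $\gamma:=\bar c(S)\in[0,1)$ and $n':=n-r+1$. For $u\in S$, and for each of the $n'$ vertices $v\notin S\sm\{u\}$, let $S_{uv}:=(S\sm\{u\})\cup\{v\}$. We estimate the sum $\Sigma$ of $\bar c(S_{uv})$ over all these pairs $(u,v)$ in two ways.

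If $v$ is equivalent to $u$, then $\bar c(S_{uv})\ge\gamma$ by the choice of $S$. If not, then $S_{uv}$ cannot be heavy, because $\1_S-\1_{S_{uv}}=\1_u-\1_v$; so in this case $\bar c(S_{uv})\ge1$. For each $u$ the second case occurs at least $d(u)n-r$ times, and thus
\[
\Sigma\ge rn'\gamma+(1-\gamma)\Big(n\sum_{u\in S}d(u)-r^2\Big).
\]
In the other direction, each edge inside $S$ avoids $r-k$ vertices $u\in S$, so the edges of the sets $S_{uv}$ which do not contain $v$ contribute exactly $(r-k)n'\gamma$ to $\Sigma$. By~\eqref{eq:cost}, the edges which do contain $v$ contribute at most $r\binom{r-1}{k-1}(\rho-\omega)n/\binom rk=k(\rho-\omega)n$. Comparing the two estimates, and using $n'\ge(\rho-\omega)n$ and $\gamma\ge0$, we get
\[
(1-\gamma)\Big(n\sum_{u\in S}d(u)-r^2\Big)\le k(\rho-\omega)n-kn'\gamma\le(1-\gamma)k(\rho-\omega)n .
\]
Hence $\sum_{u\in S}d(u)\le k(\rho-\omega)+r^2/n<k\rho$, which proves~\eqref{eq:classes}.

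Now let $A$ be a largest equivalence class, and put $B:=V\sm A$, $p:=|A|/n$ and $q:=1-p$. Then $d(u)\ge q$ for every $u\in V$, and $d(u)\ge p$ for every $u\in B$. Heavy sets exist by Corollary~\ref{cover}, so~\eqref{eq:classes} and $k\le(r+1)/2$ give
\[
rq<k\rho\le\frac{(r+1)(r-1)}{2r}<\frac r2 .
\]
Thus $q<1/2$. We claim that in fact $q\le1/r$. Assuming that $q>1/r$, we will find a heavy set which has too many vertices in $B$ to satisfy~\eqref{eq:classes}.

If $k=2$, then Corollary~\ref{cover} gives a heavy set $S$ which meets $B$. For this set,
\[
\sum_{u\in S}d(u)\ge p+(r-1)q=1+(r-2)q\ge1+\frac{r-2}r=2\rho,
\]
contrary to~\eqref{eq:classes}.

If $k\ge3$, choose $\bx\in B^k\times A\times V^{r-k-1}$ uniformly at random. Let $c_B$ and $c_A$ be the mean costs of the sequences in $B^k$ and in $B^{k-1}\times A$ respectively. Averaging~\eqref{eq:cost} over $B^{k-1}$ gives $qc_B+pc_A\le\rho-\omega$. Since $1/q<r$ and $k/p<2k\le r+1$, it follows that
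\[
\sum_{I\in\binom{[k+1]}k}\E\,c(\bx_I)=c_B+kc_A\le(r+1)(\rho-\omega).
\]
Each of the other $\binom rk-k-1$ sets $I\in\binom{[r]}k$ has $\E\,c(\bx_I)\le\rho-\omega$ by Lemma~\ref{average}(a). Moreover
\[
\binom rk\ge\binom r3\ge(r-1)(r-3)\ge(r-1)(r-k).
\]
Here the first inequality holds because $k=3$ or $4\le k\le r-3$, and the second because $r(r-2)-6(r-3)=(r-4)^2+2>0$. Therefore
\[
\E\,\bar c(\bx)\le(\rho-\omega)\left(1+\frac{r-k}{\binom rk}\right)\le(\rho-\omega)\frac r{r-1}\le1-\omega .
\]
By Lemma~\ref{average}(b), some heavy set $S$ has at least $k$ vertices in $B$, and so
\[
\sum_{u\in S}d(u)\ge kp+(r-k)q=k+(r-2k)q .
\]
The right-hand side is at least $k$ if $r\ge2k$, and it exceeds $k-1/2>k-k/r$ if $r=2k-1$. As $k\rho=k-k/r$, this again contradicts~\eqref{eq:classes}, and the claim follows.

We have shown that $|A|\ge\rho n$. Fix $v_0\in A$. By Corollary~\ref{cover}, every $x\in V$ lies in a heavy set whose other vertices are all equivalent to $v_0$. So $\1_x+(r-1)\1_{v_0}\in\Lambda(G)$ for every $x\in V$, including $x=v_0$. It follows that $\Lambda(G)$ contains $r\1_{v_0}$ and all the vectors $\1_x-\1_{v_0}$. These generate every integer vector whose coordinate sum is divisible by $r$.
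\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We apply the results of the previous section to samples of bounded size. This way of passing from relaxations to perfect tilings, through samples and their blow-ups, follows Lang~\cite{Lang}. The rounding step is in the spirit of~\cite{AFHRRS}, and the absorbing method is that of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We give all the details, starting with almost-perfect tilings.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Choose an integer $m$ with $1/n\ll1/m\ll\omega,\eps$. If $\bv\in V^m$ is $\emptyset$-typical, with set of entries $Q$, then $G[Q]$ is $(\omega/2)$-dense. Using Lemma~\ref{fractional}, fix a fractional tiling $\phi_{\bv}$ of $G[Q]$ of size at least $m/r-r-1$, and extend it by zero to the other heavy sets of $G$. For all other $\bv\in V^m$ put $\phi_{\bv}:=0$. Now let
\[
\phi:=\frac nm\,\E\,\phi_{\bv},
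\]
where $\bv\in V^m$ is uniformly random. Any given vertex appears in $\bv$ with probability at most $m/n$, so $\phi$ is a fractional tiling of $G$. Any two distinct vertices $u,v$ both appear with probability at most $m^2/n^2$, so $\sum_{S\supseteq\{u,v\}}\phi(S)\le m/n$. By Lemma~\ref{sample},
\[
|\phi|\ge\frac nm\left(1-\frac1m\right)\left(\frac mr-r-1\right)\ge\left(1-\frac\eps2\right)\frac nr .
\]
Theorem~\ref{kahn}, with $\eps/2$ in place of $\eps$, now gives a tiling with at least $(1-\eps)n/r$ sets.
\end{proof}

To cover the remaining vertices we need absorbers. Given an $r$-set $X\subseteq V$, an \emph{$X$-absorber} is a sequence of distinct vertices outside $X$ whose set of entries $W$ is such that both $G[W]$ and $G[W\cup X]$ have perfect tilings. The next lemma turns the integer relations given by Lemma~\ref{lattice} into many absorbers.

\begin{lemma}\label{absorbers}
Suppose that $r\ge2k-1$. For every $\omega>0$ there exist a positive integer $\ell$ and $\beta>0$ such that the following holds for all sufficiently large $n$. If $G$ is an $\omega$-dense weighted $k$-graph on $n$ vertices and $X\subseteq V$ has size $r$, then at least $\beta n^\ell$ sequences in $V^\ell$ are $X$-absorbers.
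\end{lemma}

\begin{proof}
Choose an integer $m$ with $1/m\ll\omega$, and put $R:=[m+r]\sm[m]$. Call an $r$-uniform hypergraph $J$ on $[m+r]$ \emph{good} if there are finite multisets $\cM$ and $\cN$ of edges of $J$ such that the union of the members of $\cN$ is $[m]$ and
\begin{equation}\label{eq:relation}
\sum_{I\in\cM}\1_I=\1_R+\sum_{I\in\cN}\1_I .
\end{equation}
Fix such multisets for each good $J$. There are only finitely many $J$, and we may add copies of a member of $\cN$ to both multisets. So we can arrange that $r|\cN|$ has the same value $\ell$ for every good $J$, where $\ell$ depends only on $m$ and $r$. Put $\eta:=2^{-(m+r)^r-1}$ and $\beta:=\eta^{\ell^m}/2$.

Now let $G$ and $X$ be given, and label the vertices of $X$ as $v_{m+1},\dots,v_{m+r}$. The \emph{pattern} of an $X$-typical sequence $(v_1,\dots,v_m)$ is the hypergraph on $[m+r]$ whose edges are the $r$-sets $I$ for which $\{v_i:i\in I\}$ is heavy.

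We check that every pattern is good. Write $Q:=\{v_1,\dots,v_m\}$, and note that both $G[Q]$ and $G[Q\cup X]$ are $(\omega/3)$-dense. By Corollary~\ref{cover}, applied to $G[Q\cup X]$, for each $x\in X$ there is an $(r-1)$-set $T_x\subseteq Q$ such that $T_x\cup\{x\}$ is heavy. The vector $\sum_{x\in X}\1_{T_x}$ has coordinate sum $r(r-1)$, so it belongs to $\Lambda(G[Q])$ by Lemma~\ref{lattice}. Separating positive and negative coefficients, we find multisets $\cM_0$ and $\cN_0$ of heavy subsets of $Q$ with
\[
\sum_{x\in X}\1_{T_x\cup\{x\}}+\sum_{S\in\cM_0}\1_S=\1_X+\sum_{S\in\cN_0}\1_S .
\]
By Corollary~\ref{cover}, applied to $G[Q]$, every vertex of $Q$ lies in a heavy subset of $Q$. Adding such sets to both sides, we may assume that $\cN_0$ covers $Q$. So the pattern is good.

By Lemma~\ref{sample} at least $n^m/2$ sequences are $X$-typical, and there are at most $2^{(m+r)^r}$ patterns. Hence there is a set $\cF$ of at least $\eta n^m$ sequences which are $X$-typical and have the same good pattern $J$. Let $\cM$ and $\cN$ be the multisets fixed for $J$. For $i\in[m]$, let $b_i\ge1$ be the number of members of $\cN$ which contain $i$, so that $\sum_ib_i=\ell$. By Lemma~\ref{blowup}, there are at least $\eta^{\ell^m}n^\ell$ arrays $(v_{i,j})_{i\in[m],\,j\in[b_i]}$ for which the sets $W_i:=\{v_{i,j}:j\in[b_i]\}$ satisfy $W_1\times\dots\times W_m\subseteq\cF$. The entries of these arrays all lie outside $X$. At most $\ell^2n^{\ell-1}$ arrays have a repeated entry, so at least $\beta n^\ell$ of them do not.

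It remains to show that each of the latter arrays, read as a sequence, is an $X$-absorber. Put $W:=\bigcup_{i\in[m]}W_i$, and let $W_i:=\{v_i\}$ for $i\in R$. Since every member of $\cF$ has pattern $J$, for any edge $I$ of $J$ we obtain a heavy set by choosing any one vertex from each $W_i$ with $i\in I$. Each $i\in[m]$ lies in exactly $|W_i|$ members of $\cN$, so making these choices disjointly for all $I\in\cN$ gives a perfect tiling of $G[W]$. By~\eqref{eq:relation}, each $i\in[m+r]$ lies in exactly $|W_i|$ members of $\cM$, so in the same way $\cM$ gives a perfect tiling of $G[W\cup X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $\ell$ and $\beta$ from Lemma~\ref{absorbers}, and choose constants with
\[
1/n\ll\eps'\ll\xi\ll\beta,1/\ell,\omega .
\]
Select $M:=\lfloor\xi n\rfloor$ sequences from $V^\ell$ uniformly and independently. By Lemma~\ref{absorbers} and Theorem~\ref{hoeffding}, with probability at least $1-n^re^{-\beta^2M/2}>1/2$, for every $r$-set $X$ at least $\beta M/2$ of them are $X$-absorbers. The expected number of pairs of selected sequences with a common vertex is at most $\binom M2\ell^2/n\le\xi\ell^2M/2$. So with probability at least $1/2$ there are at most $\xi\ell^2M$ such pairs. Fix an outcome with both properties.

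Discard every selected sequence which shares a vertex with another, and every one which is not an $X$-absorber for any $X$. The first rule removes at most $2\xi\ell^2M\le\beta M/4$ sequences. We are left with a family $\mathcal A$ of vertex-disjoint sequences, each inducing a weighted $k$-graph with a perfect tiling, such that $\mathcal A$ contains at least $\beta M/4$ $X$-absorbers for every $r$-set $X$.

Let $Y$ be the set of vertices used by $\mathcal A$. Then $r$ divides $|Y|$, and $|Y|\le\ell\xi n\le\omega n/2$, so $G[V\sm Y]$ is $(\omega/2)$-dense. By Theorem~\ref{main}(a), it has a tiling whose set $Z$ of uncovered vertices satisfies $|Z|\le\eps'n\le\beta M/4$. Since $r$ divides $n$, it also divides $|Z|$. Partition $Z$ into $r$-sets, and greedily assign to each part $X$ its own $X$-absorber from $\mathcal A$. Tile each part together with its absorber, and tile each unassigned member of $\mathcal A$ on its own. Together with the tiling of $V\sm(Y\cup Z)$, this gives a perfect tiling of $G$.
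\end{proof}

\section{Constructions and questions}\label{sec:examples}

The example of Balogh, Kemkes, Lee and Young works in every uniformity. Let $n$ be a multiple of $r$, let $1\le s\le n/r$, and fix a set $W$ of $n/r-s$ vertices. Give weight $1$ to the $k$-sets which meet $W$, and weight $t$ to the others. The resulting weighted $k$-graph $G$ has
\[
\delta(G)=|W|+t(n-|W|-k+1)\ge\tau n-s-k .
\]
Since every heavy set meets $W$, every tiling leaves at least $rs$ vertices uncovered. Taking $s$ to be a small multiple of $n$, we see that $\tau$ cannot be replaced by a smaller constant in either part of Theorem~\ref{main}.

Some restriction on $r$ is needed in Theorem~\ref{main}(b), as a weighted form of the usual parity construction for perfect matchings (see~\cite{RRS}) shows. Let $r=k\ge3$, and choose a set $A$ of odd size with $n/2-1\le|A|\le n/2+1$. Give an edge weight $1$ if it has an even number of vertices in $A$, and weight $t$ otherwise. Then $\delta(G)\ge\frac{1+t}2n-k$, and $\frac{1+t}2>\tau$. However, every heavy set covers an even number of vertices of $A$, so there is no perfect tiling.

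Our proof needs the assumption $r\ge2k-1$ only for Lemma~\ref{lattice}. For graphs this loses nothing, but for hypergraphs it leaves a range undecided, beginning with $k=3$ and $r=4$.

\begin{question}
Does the conclusion of Theorem~\ref{main}(b) hold whenever $r>k$ and $r$ divides $n$?
\end{question}

Finally, for $k=2$ and $s=1$ the first construction has minimum degree exactly $\tau n-1$. It is natural to ask whether it is exactly extremal.

\begin{question}
Fix $r\ge3$ and $t\in(0,1)$, and let $n$ be a sufficiently large multiple of $r$. Does every weighted graph $G$ on $n$ vertices with $\delta(G)>(\frac1r+(1-\frac1r)t)n-1$ have a perfect $t$-heavy $K_r$-tiling?
\end{question}

\end{document}
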